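# The Complexity of Reverse Engineering Temporal Queries with Until

Claude

*Autonomous unpublished manuscript*

**Abstract.** Query-by-example asks whether some query of a given class holds in all positive data examples and in no negative one. We determine its complexity for the path, simple and arbitrary until-queries of Fortin et al. (2023). Without ontologies, it is PSpace-complete for simple and for arbitrary queries. Under Horn LTL ontologies, it is ExpTime-complete for simple queries and ExpSpace-complete for path and for arbitrary ones. Under unrestricted LTL ontologies, it is undecidable for all three classes.

## 1 Introduction

Timestamped data is often easier to classify than to describe: a user can tell good runs of a system from bad ones without being able to write a temporal query that does so. Fortin et al. [2023] studied the resulting *query-by-example* problem $\mathsf{QBE}(\mathcal L,\mathcal Q)$:

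**Given:** an ontology $\mathcal O$ in a language $\mathcal L$ and finite sets $E^+$, $E^-$ of data instances.

**Problem:** is there a query $\varkappa\in\mathcal Q$ that is entailed at time 0 by $\mathcal O$ and every instance in $E^+$, but not by $\mathcal O$ and any instance in $E^-$?

Such a query *separates* the examples. We consider the three classes with the until operator $\mathsf U$. The class $\mathcal Q[\mathsf U]$ consists of all formulas built from atoms, $\top$ and $\bot$ with $\land$ and $\mathsf U$. The *simple* queries $\mathcal Q[\mathsf U_s]$ have no $\mathsf U$ in the left argument of a $\mathsf U$. The *path* queries $\mathcal Q_p[\mathsf U]$ have the form
$$\rho_0\land\lambda_1\mathsf U(\rho_1\land\lambda_2\mathsf U(\dots\lambda_n\mathsf U\rho_n)\dots),$$
where the $\rho_i$ are conjunctions of atoms and the $\lambda_i$ are conjunctions of atoms or $\bot$.

**Example 1.** Suppose a machine failed after the runs $\{B(1)\}$ and $\{B(2)\}$, but not after $\{B(3)\}$. The query $(\bot\mathsf U B)\mathsf U B$, which says "$B$ within two steps", explains this. No simple query does. ⊣

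The two complexity tables of Fortin et al. contain five gaps, all concerning $\mathsf U$. We close all five and also settle the case of unrestricted ontologies.

| | no ontology | Horn LTL | LTL |
|---|---|---|---|
| $\mathcal Q_p[\mathsf U]$ | NP | **ExpSpace** (NExpTime to ExpSpace) | **undecidable** |
| $\mathcal Q[\mathsf U_s]$ | **PSpace** (NP to PSpace) | **ExpTime** (PSpace to ExpTime) | **undecidable** |
| $\mathcal Q[\mathsf U]$ | **PSpace** (in PSpace) | **ExpSpace** (PSpace to 2ExpTime) | **undecidable** |

*Table 1: Combined complexity. All decidable entries are completeness results. New results are in bold, and the bounds of Fortin et al. are in brackets.*

Our lower bounds need one negative and two positive examples, with two exceptions for simple queries. Under Horn ontologies we use three positive examples. Without ontologies we use unboundedly many, as the bounded case is in P [Fortin et al., 2023].

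The new upper bound for $\mathcal Q[\mathsf U]$ comes from a normal form: against a single negative example, conjunction is redundant. We also answer a question of Fortin et al. by showing that smallest path and simple separators under Horn ontologies are doubly exponential in the worst case. The last column of Table 1 contradicts upper bounds stated in their Theorem 14; Section 6 locates the error.

## 2 Further Related Work

Jung et al. [2024] and Ryzhikov et al. [2026] analyse extremal separators for queries with $\bigcirc$ and $\Diamond$, without $\mathsf U$. Hardness results for learning LTL formulas [Fijalkow and Lagarde, 2021; Mascle et al., 2023; Bordais et al., 2024] concern formulas of bounded size, whereas QBE has no size bound.

We borrow several ideas. Our game is the simulation criterion of Fortin et al., who also pair a dense example with a stretched one to restrict the shape of separators. They generate long words with Horn counters, following Ryzhikov et al. [2021]. Our lower bound for path queries simulates propositional planning [Bylander, 1994]. Our undecidability proof checks a computation with two reading heads, as for multi-head automata [Rosenberg, 1966].

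## 3 Preliminaries

A *word* $w$ is an infinite sequence of sets of atoms $w[0],w[1],\dots$, called *labels*. A data instance is identified with a word whose labels are eventually empty. Until is strict: $\varphi\mathsf U\psi$ holds at $x$ if $\psi$ holds at some *witness* $x'>x$ and $\varphi$ holds at all the *skipped* positions strictly between $x$ and $x'$. We identify conjunctions of atoms with sets. Queries are monotone: they stay true when labels grow.

Ontology axioms hold at all times. Horn axioms have the form $C_1\land\dots\land C_k\to C$, where each $C_i$ and $C$ is an atom or $\bot$ prefixed by operators $\bigcirc$ and $\Box$. We use the following fact [Artale et al., 2021; Fortin et al., 2023, Proposition 9]. A Horn ontology $\mathcal O$ and a consistent instance $\mathcal D$ have a least, *canonical* model, in which exactly the entailed queries hold. It is periodic from position $\max\mathcal D+2^{|\mathcal O|}$ on, with period at most $2^{2|\mathcal O|}$, and its labels are computable in polynomial space.

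Inconsistent instances entail every query, so we assume there are none. We also assume $E^+\ne\emptyset$. For classes closed under $\land$, negative examples can be treated one at a time. Thus, in the first two columns of Table 1, we deal with positive words $P_1,\dots,P_m$ and a negative word $N$, all ultimately periodic.

**The game.** A position consists of a pebble $x_i$ on each $P_i$ and a position $y$ in $N$. Spoiler wins at once if some atom holds at all the $x_i$ but not at $y$. In a round, he moves every pebble forward. Let $\rho$ be the intersection of the labels under the pebbles after the move, and $\lambda$ the intersection of all skipped labels. Duplicator answers with some $y'>y$ such that $\rho\subseteq N[y']$ and $\lambda\subseteq N[k]$ for $y<k<y'$. If nothing was skipped, she must take $y'=y+1$. She loses if she has no answer, and wins all infinite plays.

**Lemma 2** (cf. Fortin et al., Theorem 6). *Spoiler wins iff some simple query holds at all the $x_i$ and fails at $y$.*

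*Proof.* Given such a query, Spoiler has won unless a conjunct $\lambda'\mathsf U\varkappa'$ fails at $y$. He moves to its witnesses. Then $\varkappa'$ fails at every answer, and he continues with $\varkappa'$.

Conversely, there are finitely many positions up to equality of suffixes, so he wins in boundedly many rounds. By induction, take $\lambda\mathsf U(\rho\land\bigwedge_{y'}\varkappa_{y'})$, where $y'$ ranges over the answers to his first move, up to equality of suffixes. Use $\bot$ for $\lambda$ if nothing is skipped. ∎

A position is *safe* if, for some $i$, we have $P_i[x_i+k]\subseteq N[y+k]$ for all $k\ge1$. Having reached it, Duplicator wins by copying the moves of that pebble.

**Sequencers.** A *sequencer* consists of a Boolean circuit, an initial state and a *stride* $d$. From a state, the circuit computes a set of outputs $(A,s)$ and either the next state or a halting signal.

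To express it by Horn axioms, give each gate two fresh *private* atoms, one for each value, and write down the gate tables. Let the next-state gates imply the input atoms prefixed by $\bigcirc^d$, and let the output gate for $(A,s)$ imply $\bigcirc^sA$. Put the initial state into the data. The canonical model then has the private atoms of the $u$th state at time $du$ and its outputs at the times $du+s$.

Call an ultimately periodic word *succinct* if its prefix and period are at most exponential and a polynomial-size circuit computes its labels. Such a word can be produced by a sequencer. Queries may use private atoms, and our reductions must allow for this. Atoms that occur in no positive word can be ignored, since they can be replaced by $\bot$.

We reduce from QBF and from two *succinct* problems, whose exponentially large instances are described by circuits. Succinct monotone circuit value is ExpTime-hard, and succinct QBF with a CNF matrix is ExpSpace-hard. Both facts follow from the tableau encodings of deterministic and alternating exponential time [Papadimitriou, 1994; Chandra et al., 1981].

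## 4 QBE without Ontologies

**Theorem 3.** *Without ontologies, QBE is PSpace-complete for $\mathcal Q[\mathsf U_s]$, even with one negative example. It is PSpace-complete for $\mathcal Q[\mathsf U]$, even with two positive examples and one negative.*

The upper bounds are from [Fortin et al., 2023, Theorem 5]. We turn to the lower bounds.

**Simple queries.** A *choice game* is played on *memory words*, which are data instances over disjoint sets of atoms $\Lambda$ and $\Theta$. Each word has a pebble, initially at 0. Round $i$, for $1\le i\le n$, has parameters $\alpha_i,\beta_i\in\Lambda$, $p_i,q_i\in\Theta$ and $R_i\subseteq\Theta$. It consists of two steps.

1. All pebbles advance by one. Duplicator picks *left*, which is allowed unless all pebbles are on $p_i$, or *right*, which is allowed unless all are on $q_i$. If neither is allowed, Spoiler wins.
2. After *left*, Spoiler picks $\ell\in\{\alpha_i,\beta_i\}$. He moves every pebble forward to a label containing $R_i$, skipping only labels containing $\ell$. After *right*, he moves every pebble forward, skipping only labels containing $\beta_i$.

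Duplicator wins if Spoiler cannot move or all rounds are completed.

**Lemma 4.** *From a choice game with $m$ memory words, one can construct in polynomial time $m+2$ positive instances and one negative instance that are $\mathcal Q[\mathsf U_s]$-separable iff Spoiler wins the choice game.*

The proof is in Appendix A. To apply the lemma, take a QBF with variables $x_1,\dots,x_n$ and a CNF matrix. We use $n+1$ rounds with distinct parameters, where $\alpha_i$ stands for $x_i=0$ and $\beta_i$ for $x_i=1$. Put $R_i=\{r_i\}$ if $x_i$ is universal, and $R_i=\emptyset$ otherwise. All words are empty after position $2n+3$. Up to there, they have $q_i$ everywhere for each existential $x_i$, and the following atoms.

- The word of a clause has everywhere all the $r_i$ and those $\alpha_i,\beta_i$ that satisfy the clause. It has $p_{n+1}$ and $q_{n+1}$ from position $2n+2$ on.
- The word of a universal $x_i$ has everywhere $\alpha_i$, $p_{n+1}$, $q_{n+1}$ and the $r_j$ with $j\ne i$. It has $r_i$ at position $2i+1$ only.

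In an existential round, Duplicator must pick left and Spoiler chooses the value. In a universal round, left forces $\ell=\alpha_i$, because the pebble on the word of $x_i$ must skip position $2i$. So Duplicator chooses the value. Spoiler wins in round $n+1$ iff every clause pebble has skipped a position, which he can arrange iff the QBF is true.

**Arbitrary queries.** Fix $N$ and the positive words. An *offset* is a number $p\ge0$ attached to a positive word $P$; at *time* $j$ it stands for position $p+j$. Each atom $A\notin N[j]$ gives a *generator of time $j$*, which contains the offsets $p$ with $A\in P[p+j]$. For sets of offsets, put
$$s\circ t=\{p\mid \text{there is } q\ge p \text{ with } q\in t \text{ and } [p,q)\subseteq s\}.$$
A *$j$-term* is $\emptyset$, a generator of time $j$, or $s\circ t$ for $(j+1)$-terms $s$ and $t$. We identify terms with the sets they denote.

We have $t\subseteq s\circ t\subseteq s\cup t$ and $\emptyset\circ t=t$. Hence every generator of time at least $j$ is a $j$-term, and every $j$-term is contained in the union of these generators.

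**Lemma 5.** *Every $j$-term defines a conjunction-free query that fails in $N$ at $j$ and holds at $p+j$ exactly for the offsets $p$ of the term. Conversely, if a query fails in $N$ at $j$ and holds at $p+j$ for all $p$ in a finite set $X$, then some $j$-term contains $X$.*

*Proof.* For the first claim, read $\circ$ as $\mathsf U$ and $\emptyset$ as $\bot$. If both arguments fail at $j+1$, the until-formula fails at $j$.

For the second, use induction on the query $\varkappa$. The cases of empty $X$, atoms and conjunctions are immediate. Let $\varkappa=\varphi\mathsf U\psi$. Choose a witness for each element of $X$, and use a second induction on the greatest distance to a witness.

Let $Y$ and $I$ be the offsets, at time $j+1$, of the witnesses and of the skipped positions. As $\psi$ fails in $N$ at $j+1$, some $(j+1)$-term $t$ contains $Y$. Moreover, $\varphi$ or $\varkappa$ fails in $N$ at $j+1$. Both hold at all skipped positions, and $\varkappa$ has nearer witnesses there. So some $(j+1)$-term $s$ contains $I$. Then $X\subseteq s\circ t$. ∎

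Thus the examples are separable iff some 0-term contains offset 0 of every positive word. In Appendix A, we force such a term to be a strategy tree for a QBF. This gives the next lemma and completes the proof of Theorem 3.

**Lemma 6.** *From a QBF, one can construct in polynomial time two positive instances and one negative instance that are $\mathcal Q[\mathsf U]$-separable iff the QBF is true.*

## 5 QBE with Horn Ontologies

**Theorem 7.** *Under Horn ontologies, QBE is ExpTime-complete for $\mathcal Q[\mathsf U_s]$ and ExpSpace-complete for $\mathcal Q_p[\mathsf U]$ and $\mathcal Q[\mathsf U]$. The lower bounds hold with one negative example and, respectively, three, two and two positive ones.*

*Proof.* The lower bounds are proved in Appendix B. The first two upper bounds are from [Fortin et al., 2023, Theorem 11].

For $\mathcal Q[\mathsf U]$, choose exponentially bounded $J$ and $L$ such that all canonical models have period $L$ from position $J$ on. No term distinguishes an offset $p\ge J$ from $p+L$, so we identify the two. This leaves exponentially many offsets. For $j\ge J$, the generators of times $j$ and $j+L$ coincide. Let $U$ be the union of the generators of times at least $J$.

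We claim that a nonempty set $X$ is contained in a $J$-term iff $X\subseteq U\circ g$ for some generator $g$ of time in $[J,J+L)$.

Necessity follows by induction on terms, since $s\subseteq U$ and $t\subseteq U\circ g$ imply $s\circ t\subseteq U\circ g$. For sufficiency, take for each $p\in X$ a list of generators containing, one by one, the offsets from $p$ up to the next offset in $g$. Let $g_1,\dots,g_r$ be the concatenation of these lists. Then $g_1\circ(g_2\circ\dots(g_r\circ g)\dots)$ contains $X$. It is a $J$-term, because every generator recurs at arbitrarily late times.

For $j<J$, a set $X$ is contained in a $j$-term iff one of the following holds: $X$ is empty; $X$ is contained in a generator of time $j$; or $X\subseteq Y\circ Z$ for sets $Y,Z$ each contained in a $(j+1)$-term. This recursion has depth $J$, and each call stores exponentially many bits. So it runs in exponential space, and Lemma 5 gives the result. ∎

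The same constructions determine the size of separators, written as formulas.

**Theorem 8.** *Let $\mathcal Q$ be $\mathcal Q_p[\mathsf U]$ or $\mathcal Q[\mathsf U_s]$. Examples that are $\mathcal Q$-separable under a Horn ontology have a separator of at most doubly exponential size. For every $n$, there is a $\mathcal Q$-separable input of size polynomial in $n$ all of whose separators in $\mathcal Q$ have size at least $2^{2^n}$.*

## 6 QBE with LTL Ontologies

**Theorem 9.** *Under LTL ontologies, QBE is undecidable for each of $\mathcal Q_p[\mathsf U]$, $\mathcal Q[\mathsf U_s]$ and $\mathcal Q[\mathsf U]$, even with two positive examples and one negative.*

In the proof, given in Appendix C, the model that refutes the query guesses a computation of a Turing machine. The models of the positive examples test all possible errors in it.

Fortin et al. [2023, Theorem 14] state 2ExpSpace and 2ExpTime upper bounds for the first two classes. Their proof uses a lemma saying that a transition system on sets of types represents the entailed queries. That lemma fails, because consecutive transitions may be witnessed at unrelated time points.

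For example, take $\mathcal O=\{A\leftrightarrow\neg B,\ \Diamond A,\ \Diamond B\}$. It has one type with $A$ and one with $B$. Every model contains the factors $AB$ and $BA$, so the system has next-step transitions in both directions between the two singleton states. It therefore produces $\Diamond(A\land\bigcirc(B\land\bigcirc A))$, which is false in the model $(AABB)^\omega$. The upper bounds that we cite from their paper do not use this lemma.

## 7 Conclusions

The complexity of QBE is now known for all three classes of until-queries without ontologies, with Horn ontologies and with arbitrary ones. We have not determined whether two positive examples suffice for the ExpTime lower bound, or what happens over a fixed signature. The bounds stated by Fortin et al. for $\bigcirc\Diamond$-queries under arbitrary LTL ontologies also rest on the lemma just discussed, and they need a new proof.

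## References

- A. Artale, R. Kontchakov, A. Kovtunova, V. Ryzhikov, F. Wolter, M. Zakharyaschev. First-order rewritability of ontology-mediated queries in linear temporal logic. *Artif. Intell.* 299, 2021.
- B. Bordais, D. Neider, R. Roy. The complexity of learning temporal properties. arXiv:2408.04486, 2024.
- T. Bylander. The computational complexity of propositional STRIPS planning. *Artif. Intell.* 69, 1994.
- A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
- N. Fijalkow, G. Lagarde. The complexity of learning linear temporal formulas from examples. *ICGI*, 2021.
- M. Fortin, B. Konev, V. Ryzhikov, Y. Savateev, F. Wolter, M. Zakharyaschev. Reverse engineering of temporal queries mediated by LTL ontologies. *IJCAI*, 2023; arXiv:2305.01248.
- J. C. Jung, V. Ryzhikov, F. Wolter, M. Zakharyaschev. Extremal separation problems for temporal instance queries. *IJCAI*, 2024.
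- C. Mascle, N. Fijalkow, G. Lagarde. Learning temporal formulas from examples is hard. arXiv:2312.16336, 2023.
- C. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.
- A. Rosenberg. On multi-head finite automata. *IBM J. Res. Dev.* 10, 1966.
- V. Ryzhikov, Y. Savateev, M. Zakharyaschev. Deciding FO-rewritability of ontology-mediated queries in linear temporal logic. *TIME*, 2021.
- V. Ryzhikov, F. Wolter, M. Zakharyaschev. The space of fitting queries for temporal data examples. arXiv:2612.18254, 2026.

# Appendix: Proofs

## A Proofs for Section 4

### A.1 Proof of Lemma 4

Let $T=2n$. Add to $\Lambda$ an atom $\mu$ that occurs in no memory word. Let $\Delta$ consist of two fresh atoms for each binary digit of $T$, and let $\mathrm{code}(\tau)\subseteq\Delta$ be the binary code of $\tau$. No code contains another.

We use seven *stamped* copies of each atom. For a set $X$ of atoms, $X^\tau$ is its copy with stamp $\tau \bmod 7$, and $X^*$ is the union of all its copies.

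**Positive words.** For $1\le\tau\le T$, the *clock* has $\mathsf{Clk}[\tau]=(\Theta\cup\mathrm{code}(\tau))^\tau$. The *pacer* has $\Lambda^\tau$ at $2\tau-1$ and $(\Theta\cup\Delta)^\tau$ at $2\tau$. Their other labels are empty. In both words, adjacent labels are disjoint.

Each memory word $w$ gives a word with labels $(w[x]\cup\Delta)^*$, continued for $T+1$ positions beyond the last nonempty label of $w$.

**The negative word** is a sequence of *items* of length $T+6$. Every position of an item contains $\Lambda^*$, with the one exception below.

- A *node* $v(\tau,X)$ of time $\tau$ also has $((\Theta\cup\mathrm{code}(\tau))\setminus X)^\tau$ at its first position, the *head*. At distance $j\ge5$ from the head, it has $\bigcup_{s=0}^5\mathsf{Clk}[\tau+j+s]$. We write $v(\tau)$ if $X=\emptyset$.
- A *wall* $W(\ell,\tau)$ has no further atoms, and its first position lacks $\ell^\tau$.
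- The *final item* has $\mathsf{Clk}[j]$ at its $j$th position, counting from 0.

Put $e_i=v(2i-1)$ and $e_i'=v(2i)$. Block $B_i$ consists of the following items, in this order:

1. $a_i=v(2i-1,\{p_i\})$;
2. for each $r\in R_i$, an *exit* $v(2i,\{r\}),v(2i+1),\dots,v(T)$;
3. $a_i'=v(2i)$ and $W(\alpha_i,2i)$;
4. $b_i=v(2i-1,\{q_i\})$ and $W(\mu,2i-1)$;
5. $b_i'=v(2i)$ and $W(\beta_i,2i)$;
6. $e_{i-1}$ and $e_{i-1}'$, if $i>1$.

The word $N$ is $v(0)B_1\cdots B_ne_ne_n'$ followed by the final item.

A position of the game of Lemma 2 is *synchronised at $\tau$* if the clock pebble is at $\tau$, the pacer pebble is at $2\tau$, and Duplicator is on the head of a node of time $\tau$. A move from such a position is *regular* if it takes these two pebbles to $\tau+1$ and $2\tau+2$. Positions synchronised at $T$ are safe.

**Irregular moves lose.** If Spoiler ever skips two positions in the clock or in the pacer, then $\lambda=\emptyset$. Duplicator then jumps to a safe position aligned with the clock in the final item. So assume he does not.

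Let $x$ and $x'$ be the clock and pacer pebbles. Each move increases $2x-x'$ by between 0 and 3, and an irregular move increases it by at least 1. Starting with an irregular move, Duplicator advances by one position five times. After each of the first four moves we have $1\le 2x-x'\le12$. The two labels can intersect only if 14 divides $2x-x'$, so $\rho=\emptyset$. After the fifth move, $\tau+5\le x\le\tau+10$. Her answer is then legal and safe, by the definition of a node.

**Suppose Spoiler wins the choice game.** He plays regular moves and follows his strategy on the memory words. After the move to time $\tau+1$, the set $\rho$ contains $\mathrm{code}(\tau+1)^{\tau+1}$. So an answer must be the head of a node of time $\tau+1$, lie inside a node of time at most $\tau-4$, or lie in the final item.

In step 1 of round $i$, Duplicator starts from $a'_{i-1}$, $b'_{i-1}$ or $v(0)$. She cannot pass $W(\mu,2i-1)$, and all nodes on her way have time at least $2i-5=\tau-3$. Her only possible answers are therefore $a_i$ and $b_i$. They are legal exactly when left and right, respectively, are allowed.

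In step 2, she cannot pass both $W(\alpha_i,2i)$ and $W(\beta_i,2i)$ from $a_i$, and cannot pass $W(\beta_i,2i)$ from $b_i$. From $a_i$ she cannot enter an exit, since $R_i^{2i}\subseteq\rho$. So she ends at $a_i'$ or $b_i'$. Eventually she has no answer.

**Suppose Duplicator wins the choice game.** We need only consider regular moves. For these $\lambda\subseteq\Lambda^{\tau+1}$, so only walls with the current stamp can stop her. While Spoiler obeys the rules of the choice game, she follows her strategy, using $a_i,a_i'$ for left and $b_i,b_i'$ for right. He can break the rules in three ways.

- He skips in a memory word in step 1. Then $\mu^{2i-1}\notin\lambda$, and she goes to $e_i$.
- After left, some $r\in R_i$ is missing from $\rho$. She enters the exit for $r$.
- In step 2, $\lambda$ contains none of the permitted atoms among $\alpha_i,\beta_i$. She goes to $e_i'$.

She can follow an exit up to time $T$. She can also follow $e_i,e_i',e_{i+1},\dots$ up to time $T$, since the walls between $e_i'$ and $e_{i+1}$ have stamps $2i+3$ and $2i+4$. Hence she wins. ∎

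### A.2 Forcing the shape of a term

**Lemma 10.**

*(i) Suppose a $j$-term $t$ contains an offset whose generators of time at least $j$ all have time $j+1$. Then $t\subseteq t'\cup g$ for one of these generators $g$ and some $(j+1)$-term $t'$.*

*(ii) Let $e,f$ be generators of time $j+2$, and $h^0,h^1$ generators of time $j+3$. Let $o_1,\dots,o_6$ be consecutive offsets. Suppose that, among the generators of time at least $j$, the offsets $o_1,o_2,o_4,o_5$ lie only in $h^0,e,h^1,f$, respectively, and $o_3$ lies only in generators of time $j+4$. Suppose $o_6$ lies in no generator of time greater than $j$. Then every $j$-term containing $o_1,\dots,o_5$ has the form*
$$(\nu^0\circ e)\circ(\nu^1\circ f),\qquad \nu^b=u^b\circ h^b,\qquad o_3\in u^1. \tag{1}$$

*Proof.* (i) We have $t=s\circ s'$. One of $s,s'$ contains the offset, and it must be a generator. Take the other as $t'$.

(ii) Each of $o_1,\dots,o_5$ lies in a subterm at depth two. The subterms containing $o_2$ and $o_5$ are $e$ and $f$. The one containing $o_1$ has the form $u^0\circ t$. As $o_2$ lies in no $(j+3)$-term, we get $o_1\in t$, and so $t=h^0$. Likewise, $o_4$ lies in some $u^1\circ h^1$.

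These four subterms are distinct, so there are no others at depth two. Neither $\nu^0$ nor $\nu^1$ contains $o_2$ or $o_5$. Hence, among the five offsets, $\nu^0$ contains only $o_1$, while $\nu^1$ contains exactly $o_3$ and $o_4$.

Write the term as $(t_1\circ t_2)\circ(t_3\circ t_4)$. Since $o_6$ lies in no $(j+1)$-term, we get $o_5\in t_4$, and so $t_4=f$. If $t_3$ were $\nu^0$ or $e$, its offset $o_1$ or $o_2$ would be followed by an offset outside $t_3\cup t_4$. It would then be missing from the whole term. So $t_3=\nu^1$. The same argument for $o_2$ excludes $t_1=e$, $t_2=\nu^0$. ∎

### A.3 Proof of Lemma 6

Let the QBF be $\forall x_1\exists y_1\dots\forall x_n\exists y_n\bigwedge C$. Call a set $S$ of its clauses *$i$-true* if, under the prefix $\forall x_i\exists y_i\dots\forall x_n\exists y_n$, every clause in $S$ has a true literal of index at least $i$. Only the empty set is $(n+1)$-true. We also use a dummy clause $C_0$ without literals, which is never a member of $S$.

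Let $m$ be the number of binary digits of $n+1$, and put
$$\pi=m+4,\quad k=m+10,\quad D_i=1+(i-1)\pi,\quad T=D_{n+1}+m+1,\quad K=2k(T+1).$$
The construction uses only $O(m)$ atoms, so that we can reuse it in Appendix B.

**The negative word.** There is a generator $h_*$ of time 1 with its own atom. Each *level* $i\le n$ has the following generators; level $n+1$ has only the $c_t$.

| generators | time |
|---|---|
| $c_t$, for $1\le t\le m$ | $D_i+t$ |
| $e,f$ | $D_i+m+2$ |
| $h^0,h^1$ | $D_i+m+3$ |
| $F^{bb'}$, for $b,b'\in\{0,1\}$ | $D_{i+1}$ |

The atom of such a generator is determined by its name, by $i\bmod 3$ and, for $c_t$, by the $t$th digit of $i$. The label $N[j]$ contains all atoms except those of the generators of time $j$. Note that times with the same missing atom differ by a multiple of $3\pi>k$.

**The positive words.** The first positive word has only the atom of $h_*$, at position 1.

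In the second, $P$, the offsets $[rK,rK+k)$ for $0\le r<R$ are *clusters*, and the other offsets below $RK$ are *fillers*. Every clause $C$, including $C_0$, owns $n+2$ consecutive clusters $(C,1),\dots,(C,n+2)$; this determines $R$. The *body* of a cluster is the cluster without its last offset.

We prescribe the following memberships.

(a) For $i\le n$, the first $m$ offsets of $(C,i)$ lie in the level-$i$ generators $c_1,\dots,c_m$, respectively. The last ten lie in the level-$i$ generators shown below, where $*$ ranges over both bits.

| $o_1$ | $o_2$ | $o_3$ | $o_4$ | $o_5$ | $o_6$ | $o_7$ | $o_8$ | $o_9$ | $o_{10}$ |
|---|---|---|---|---|---|---|---|---|---|
| $h^0$ | $e$ | $F^{1*}$ | $h^1$ | $f$ | $c_m$ | $F^{0*}$ | $e,F^{0*}$ | $F^{**}$ | $f,F^{**},c_1,\dots,c_m$ |

(b) For $i\le n$, the last offset of $(C,i+1)$ lies in $h^0$, $h^1$ and all $F^{**}$ of level $i$. Its body lies in $F^{bb'}$ of level $i$ if $x_i=b$ or $y_i=b'$ satisfies $C$.

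(c) The cluster $(C_0,n+1)$ lies in $c_1$ of level $n+1$. All clusters $(C,i)$ with $i\ge2$ lie in $c_1$ of level 1. The offset $RK$ lies in $h_*$.

To put an offset $p$ into a generator of time $j$, we place its atom at position $p+j$ and call this occurrence a *mark*. The word $P$ also has a *background*. The atom of each $c_t$ holds at every position $x$, unless $(x-j)\bmod K<k$ for some time $j$ at which $N$ lacks that atom. Finally, we cut $P$ and $N$ after $(R+1)K$ positions. This creates only empty generators.

We need three properties.

**(P1)** *On clusters, the memberships are exactly those prescribed.* The background contributes none, by its definition. If a mark placed for $p'$ at time $j'$ is seen from a cluster offset $p$ at time $j$, then $p-p'=j'-j$. Since $|j'-j|<T$, both offsets are in one cluster. So $|j'-j|<k$, and hence $j=j'$.

**(P2)** *The generators $e,f,h^0,h^1$ of level $i$ contain no filler between $(C,i)$ and $(C,i+2)$.* Only the marks for the three clusters $(C,i)$, $(C,i+1)$ and $(C,i+2)$ are near enough to be seen. Marks of these kinds belong to levels $i-1,\dots,i+2$, and only level $i$ has the right residue modulo 3.

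For fixed $i$, an *echo of index $i'$* is a set $rK+(i'-i)\pi+[0,k)$ of fillers, where $i'\ne i$ is a level congruent to $i$ modulo 3. Echoes and clusters are pairwise disjoint and non-adjacent. The definition of the background gives:

**(P3)** *The generator $c_t$ of level $i$ contains all fillers, except possibly those in echoes whose index has the same $t$th digit as $i$.*

**Claim A.** *If $S$ is $i$-true, then some $D_i$-term contains all fillers and all clusters $(C,i)$ with $C\in S\cup\{C_0\}$.*

We use downward induction on $i$. For $i=n+1$, put $t_m=\emptyset$. For $i\le n$, let $b'$ be a winning reply to $x_i=b$. Let $s_b$ be the term given by induction for the clauses of $S$ that this choice leaves unsatisfied. Put $u^b=s_b\circ F^{bb'}$, and let $t_m$ be the term (1).

Take $C\in S\cup\{C_0\}$. The term $u^0$ contains all offsets from $o_7$ of $(C,i)$ to the end of $(C,i+1)$, and $u^1$ contains all those from $o_9$ on. Hence $o_7\in\nu^0$ and $o_9\in\nu^1$. By the table in (a), $t_m$ contains $o_1,\dots,o_5,o_7,o_8,o_9$.

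In both cases, put $t_{l-1}=t_l\circ c_l$ for $l=m,\dots,1$. Then $t_0$ contains the required clusters, by (a) and (c). Moreover, $t_l$ contains every echo whose index agrees with $i$ in the first $l$ digits. This is vacuous for $l=m$. It passes from $l$ to $l-1$ by (P3), since every echo is followed by an offset in $c_l$. So $t_0$ contains all echoes. It also contains $c_1$, and hence all fillers. This proves Claim A.

**Claim B.** *Suppose a $D_i$-term $t$, with $i\le n+1$, contains the bodies of the clusters $(C,i)$ for $C\in S\cup\{C_0\}$. Then $S$ is $i$-true. If $i\ge2$, then $t$ does not contain the first offset of any cluster $(C,i+1)$.*

We again use downward induction. The term $t$ is not a generator of time $D_i$, as it contains the body of $(C_0,i)$. For $i=n+1$, both assertions follow, because no later generator meets $(C,n+1)$ for $C\ne C_0$, or any $(C,n+2)$.

Let $i\le n$; generators below are those of level $i$. Apply Lemma 10(i) to the first $m$ offsets of $(C_0,i)$ in turn. This gives a $(D_i+m)$-term $t_m$ with $t\subseteq t_m\cup c_1\cup\dots\cup c_m$. By Lemma 10(ii), $t_m$ has the form (1). By Lemma 10(i) applied to $o_3$, we have $u^1\subseteq s_1\cup F^{1b_1}$ for some bit $b_1$ and $D_{i+1}$-term $s_1$.

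For $C\in S\cup\{C_0\}$, each of the offsets $o_7,o_9$ of $(C,i)$ lies in $\nu^0$ or $\nu^1$. By (P1) and (P2):

(∗) If one of them lies in $\nu^b$, then $u^b$ contains it and the body of $(C,i+1)$.

If $o_7\in\nu^1$, then $o_7\in s_1$, so $s_1$ is a generator $F^{0*}$. For $C_0$ this contradicts (∗), since no $F^{**}$ meets the body of $(C_0,i+1)$. So $o_7$ of $(C_0,i)$ lies in $u^0$. Lemma 10(i) now gives $u^0\subseteq s_0\cup F^{0b_0}$, and $s_0$ contains the body of $(C_0,i+1)$.

Let $z_C$ be the first offset of $(C,i+2)$. It lies in no generator of level $i$, except $c_1$ when $i=1$. By induction, $z_C\notin s_0$, and so $z_C\notin\nu^0$. If $o_9$ of $(C,i)$ were in $\nu^0\circ e$, then $\nu^0$ would contain all offsets from there up to the next one in $e$, including $z_C$. Hence $o_9\in\nu^1$ for all $C\in S\cup\{C_0\}$.

By (∗), $s_1$ contains the body of $(C_0,i+1)$, and so it is not a generator $F^{0*}$. Therefore $o_7\in\nu^0$ for all $C\in S$. By (∗) again, $s_0$ contains the body of $(C,i+1)$ for every $C\in S$ that $x_i=0,y_i=b_0$ leaves unsatisfied. The same holds for $s_1$ with $x_i=1,y_i=b_1$. By induction, $S$ is $i$-true.

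Finally, let $i\ge2$ and suppose $t$ contains the first offset of $(C,i+1)$. Then so does $t_m$. Hence $t_m$ contains all offsets from there up to the next one in $f$, including $z_C$. So $z_C\in s_0\cup s_1$, contrary to the induction hypothesis. This proves Claim B.

A 0-term contains offset 0 of the first positive word iff it has the form $t\circ h_*$. It then contains offset 0 of $P$ iff $t\supseteq[0,RK)$. By Claims A and B and by (c), such a 1-term $t$ exists iff the QBF is true. Lemma 5 completes the proof. ∎

## B Proofs for Section 5

### B.1 Simple queries

Take a succinct monotone circuit with gates $0,\dots,g-1$ and output 0. Each non-input gate $z$ has two inputs $z',z''>z$.

We define a choice game with $n=2g$ rounds and one memory word. Rounds $2z+1$ and $2z+2$ *belong to* gate $z$. The parameters $\alpha,\beta,p,q$ are the same in all rounds, and $R_i$ is a binary code of $i$ with two atoms per digit.

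Let $K=2n+1$. The memory word has length $gK$, with $\alpha$ everywhere and $\beta$ nowhere. The positions $[zK,(z+1)K)$ form *track $z$*. Position $zK+2i-1$ carries $p$ but not $q$, with the following exceptions when round $i$ belongs to $z$.

- If $z$ is a true input, it carries both $p$ and $q$.
- If $z$ is an OR-gate, it carries only $q$ in the first round, whose *targets* are $z'$ and $z''$.
- If $z$ is an AND-gate, it carries neither in the first round, whose target is $z'$. It carries only $q$ in the second round, whose target is $z''$.

Position $yK+2i$ carries $R_i$ iff $y$ is a target of round $i$.

Right keeps the pebble on its track, and left moves it to a target. By downward induction on $z$, Spoiler wins from track $z$ before round $2z+1$ iff gate $z$ is true.

Apply the construction of A.1, padding blocks and exits to uniform lengths with items that contain only $\Lambda^*$. All four words are succinct, and we produce them by separate sequencers.

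The pacer's sequencer has stride 2, so its private atoms occur only at even positions. The clock's sequencer has stride 1, halts after time $T$, and uses stamped copies of its private atoms. We count these atoms as part of $\mathsf{Clk}[\tau]$ when defining $N$. Wherever they occur in $N$, there is at most one label $\mathsf{Clk}[\tau]$ per stamp, and it is followed by $\mathsf{Clk}[\tau+1]$. So $N$ is closed under the clock's axioms and is indeed the canonical model of the negative example.

Adjacent labels of the clock and of the pacer are still disjoint. No private atom occurs in any $\rho$, or in the $\lambda$ of a regular move. Thus the proof in A.1 applies unchanged, and gives ExpTime-hardness.

### B.2 Arbitrary queries

Apply A.3 to a succinct QBF, without cutting $N$ or the background. The first positive word needs no axioms. We must produce $P$ without creating harmful generators.

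Call $[rK,(r+1)K)$ a *segment* of level $i$ if cluster $r$ is some $(C,i)$; segment $R$ has level $n+2$. A fresh *guard* atom $G$ is to hold at the first $D_{\min(i,n+1)}$ positions of each segment of level $i$. Every mark is then at most $\pi+k+1$ positions after an occurrence of $G$. We use two sequencers.

- $\mathsf L$ has stride $k$ and counts modulo $K/k$. In state $u$, it outputs the background for positions $ku,\dots,ku+k-1$ of a segment. In its last state, it also outputs $(G,k)$.
- $\mathsf H$ has stride 1 and counts positions up to $(R+1)K$. It outputs the marks at distance at most $\pi+k+1$. It also outputs $(G,1)$ if $G$ is to hold at the next position of the same segment. *Every output axiom of $\mathsf H$ has $G$ as an additional premise.*

The data instance consists of the two initial states and $G(0)$.

Extend $N$ as follows. For $j<T$, add to $N[j]$ all private atoms of $\mathsf H$ and the private atoms of $\mathsf L$ for state $\lceil j/k\rceil$. For $j\ge T$, add all atoms introduced so far. This word is succinct, so a third sequencer produces it.

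We check that it is closed under the axioms of $\mathsf H$ and $\mathsf L$. The output axioms of $\mathsf H$ do not fire before $T$, since $G$ is absent. The last state of $\mathsf L$ does not occur before $T$. State $u$ occurs at positions $j=ku-o$ with $0\le o<k$, and state $u+1$ follows at $j+k$. Its outputs at $j+s$ are the background of position $j+s+o$, which by definition contains no atom missing from $N[j+s]$.

The atoms of $\mathsf H$ give no generators. Those of $\mathsf L$ give generators that miss all clusters. Indeed, position $rK+o+j$, with $o<k$ and $j<T$, carries such atoms only if $k$ divides $o+j$, and the state is then $\lceil j/k\rceil$. A generator given by $G$ meets $(C,i)$ only if its time is less than $D_{\min(i,n+1)}$.

The proof of Claim B inspects the generators containing an offset of $(C,i)$ only from that time on. Its other steps concern the generators listed in A.3, which are unchanged below $RK$. So Claim B remains valid, as do Claim A and the last paragraph of A.3. This gives ExpSpace-hardness.

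### B.3 Path queries

**Planning.** Consider Boolean *flags* $0,\dots,W-1$, with $W\ge2$, initial values and a *goal* flag. An *action* does one of four things to each flag: it keeps it, sets it, clears it, or requires it to be true and keeps it. For succinct descriptions, it is ExpSpace-hard to decide whether some sequence of actions makes the goal true.

To see this, write an exponential-space Turing machine as rules $\tau$ that rewrite two adjacent cells. Take a flag $(i,\sigma)$ for each cell and symbol, and a flag $(i,\tau)$ for each cell and rule. There are two kinds of action.

- *Choosing $(i,\tau)$* requires the left side of $\tau$ at cells $i,i+1$. It sets $(i,\tau)$ and clears all other rule flags.
- *Applying $(i,\tau)$* requires the flag $(i,\tau)$. It sets and clears the symbol flags of the two cells according to the right side of $\tau$.

Applying a rule twice changes nothing. So the symbol flags range exactly over the reachable configurations. The goal is the accepting symbol in the first cell.

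**The examples.** The positive instances are $\{I(2),G(7),G(14)\}$ and $\{I(1),B(2)\}$, with the axioms
$$G\land\bigcirc^7G\to C\land\bigcirc A\land\bigcirc^{14}G,\qquad B\to C\land\bigcirc B.$$
So $P_1$ has $\{I\}$ at 2, $\{C,G\}$ at $7j$ and $\{A\}$ at $7j+1$ for $j\ge1$, and is otherwise empty. The word $P_2$ has $\{I\}$ at 1 and $\{B,C\}$ from 2 on.

Add a *final* action, and number all actions $0,\dots,M-1$. If $q\equiv2W\alpha+f\pmod{2WM}$ with $f<W$, let $Y_q$ be the set that the table below assigns to the effect of action $\alpha$ on flag $f$. Otherwise let $Y_q=\emptyset$. The last two columns are explained below.

| effect | $Y_q$ | $r\in\{2,3\}$ | $r=4$ |
|---|---|---|---|
| keep | $\{3,5\}$ | 2 | 4 |
| set | $\{4\}$ | 3 | 3 |
| clear | $\{5\}$ | 4 | 4 |
| require | $\{3\}$ | 2 | escape |
| final, goal flag | $\{2,3\}$ | $r-1$ | escape |
| final, other flags | $\{2,3,4\}$ | $r-1$ | 3 |

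Position $7q+r$ of $N$, for $0\le r<7$, contains:

- $C$ iff $r\ne1$;
- $G$ iff $r\in\{0,6\}$ or $q$ is even;
- $A$ iff $r-1\notin Y_q$.

In addition, $I$ holds at $7f+4$ for each initially true flag $f$, and at $7f+6$ for each initially false one. This word is succinct. It is closed under the axioms above, since $G\land\bigcirc^7G$ holds only where $r\in\{0,6\}$.

**Leads.** Take a path query true in $P_1$ and $P_2$, with witnesses $0=x_0<x_1<\dots$ in $P_1$. Then $\rho_0=\emptyset$, $\rho_1\subseteq\{I,C\}$, and $\rho_i\subseteq\{C\}$ for $i\ge2$. If the first $i$ steps of the query can be matched in $N$ ending at $y$, we call $y-x_i$ a *lead* after step $i$.

Suppose that $x_i\ge2$ and some lead is congruent to 0 or 6 modulo 7. Then the rest of $P_1$, shifted by that lead, is contained in $N$, and the query holds in $N$. Call this an *escape*.

If $x_1\ge3$, then $\lambda_1=\emptyset$, and lead 0 is an escape. If $x_1=1$, match the first step at 1. Then match the second at 2 if $x_2=2$, and at $x_2-1$ otherwise. Both are escapes. So a separating query has $x_1=2$. It then has the lead $7f+2$ for each initially true flag $f$, and $7f+4$ for each initially false one.

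Now suppose that every flag $f$ has a lead $7f+r$ with $r\in\{2,3,4\}$. We read $r\le3$ as true and $r=4$ as false. There are four kinds of step in $P_1$.

1. Nothing is skipped. Then these leads persist.
2. The skipped labels have no common atom. Then there is an escape.
3. Only position $7j$ is skipped. For a flag $f$ with $j+f$ even, $N$ has $C$ and $G$ on all of $7(j+f)+[2,6]$. So $7f+6$ becomes a lead, which is an escape.
4. Only position $7j+1$ is skipped, so $\lambda\subseteq\{A\}$. For $\lambda=\{A\}$, the lead $7f+r$ yields exactly the leads $7f+[r-1,\beta-1]$, where $\beta$ is the least element of $Y_{j+f}$ with $\beta\ge r$. If there is no such element, it yields an escape. The table lists $\beta-1$.

In case 4, if $2W$ does not divide $j$, then $Y_{j+f}=\emptyset$ for some $f$, and there is an escape. Otherwise, the greatest new leads are those obtained by performing the corresponding action, and a violated requirement gives an escape. The final action gives an escape unless the goal flag is true.

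Hence, if the goal is unreachable, some lead survives every step, and the query holds in $N$.

Conversely, suppose the goal is reachable. Take the query that starts with $\top\mathsf U(I\land\dots)$ and then follows $P_1$ with $\lambda=\bot$, testing $C$ at each multiple of 7. At suitable multiples of $14W$, it instead continues with a step of kind 4 and $\lambda=\{A\}$. These steps perform the plan and then the final action three times. The query ends with one more test of $C$.

This query holds in $P_1$ and $P_2$. In $N$, the tests of $C$ remove all leads congruent to 1 modulo 7. By the table, all other leads of a flag $f$ stay in $7f+[2,3]$ while $f$ is true, and in $7f+[2,4]$ otherwise. Each final action lowers all leads by one, so none is left at the end. The query therefore fails in $N$. This gives ExpSpace-hardness and completes the proof of Theorem 7. ∎

### B.4 Proof of Theorem 8

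**Upper bounds.** The game of Lemma 2 has exponentially many positions up to equality of suffixes. So the query extracted from it has exponential depth and exponential branching.

For a path query, record after each step its witnesses in the positive words and the set of positions reached in the negative words, again up to equality of suffixes. If a record repeats, the steps in between can be removed. There are doubly exponentially many records.

**Lower bounds.** In B.3, a separator must perform a plan, using one $\mathsf U$ per action. Take a machine that counts through all values of a $2^n$-bit counter before accepting.

In B.1, take a chain of $2^n$ AND-gates, each with the next gate as both inputs, ending in a true input. Given a separator, fix witnesses throughout its syntax tree. By the proof of Lemma 2, this gives a winning strategy in which every move descends to a child in the tree. By A.1, its moves are regular and obey the rules of the choice game.

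At each AND-gate, left and right require different moves, and so lead to different children. Both plays continue to the next gate. Hence the tree has at least $2^{2^n}$ leaves. ∎

## C Proofs for Section 6

**Regular families.** Let $L^+$ and $L^-$ be $\omega$-regular languages over a set $\Sigma$ of atoms. We first reduce to QBE the question whether some query over $\Sigma$ holds in all words of $L^+$ and fails in some word of $L^-$.

Using fresh atoms for states, let $\varphi^+$ and $\varphi^-$ be LTL formulas describing accepting runs of Büchi automata for the two languages. Let $\varphi^-$ also say that all state atoms of $\varphi^+$ are always true. Take the axioms $S_1\to\varphi^+$, $S_2\to\varphi^+$ and $S_3\to\varphi^-$. The positive examples are $\{S_1(0)\}$ and $\{S_2(0)\}$, and the negative one is $\{S_3(0)\}$.

A query as required separates these examples. Conversely, take a separator. No $S_i$ occurs in it outside the scope of $\mathsf U$. Replace the state atoms of $\varphi^+$ by $\top$ and all other fresh atoms by $\bot$. By monotonicity, the result holds in all words of $L^+$ and fails in some word of $L^-$.

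**The undecidable problem.** We are given an alphabet $\Gamma$ with a special letter $\sharp$, a relation $V\subseteq\Gamma^2$, and a regular language $H$. Every $\sigma=\sigma_1\dots\sigma_T\in H$ has $T\equiv0\pmod3$ and exactly one $\sharp$, at a position $W\equiv3\pmod6$. Call $\sigma$ *valid* if $(\sigma_j,\sigma_{j+W})\in V$ for all $1\le j\le T-W$.

It is undecidable whether $H$ contains a valid word. Indeed, write a halting computation as consecutive rows of padded length $W$, with each letter recording a cell and its two neighbours. Let $\sharp$ end the first row. Then $H$ checks the first row, the agreement of adjacent letters, and halting, while $V$ checks the transitions.

We use atoms $Z$ and $(\gamma,i)$, for $\gamma\in\Gamma$ and $i$ taken modulo 6. Put $\hat\sigma_j=(\sigma_j,j)$ and
$$\chi_\sigma=\hat\sigma_1\mathsf U(\hat\sigma_2\mathsf U\dots(\hat\sigma_T\mathsf UZ)\dots).$$

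A *test word* $v$ has parameters $d\equiv3\pmod6$, $q>d$ and $(\gamma,\gamma')\notin V$. It contains exactly the following atoms:

- $Z$ at all positions below $q$ and at all positions congruent to 1 modulo 3;
- at position $d$, the atoms $(\delta,d)$ with $\delta\ne\sharp$;
- at position $q$, the atoms $(\delta,q)$ with $\delta\ne\gamma'$ and the atoms $(\delta,q-d)$ with $\delta\ne\gamma$.

**(V1)** *If $\sigma$ is valid, then $\chi_\sigma$ holds at 0 or at $d$ in every test word.*

If $T<q$, it holds at 0 without skipping. Otherwise, if $\sigma_d\ne\sharp$ or $\sigma_q\ne\gamma'$, it holds at 0 by skipping one position. In the remaining case $d=W$, and validity gives $\sigma_{q-d}\ne\gamma$. Then it holds at $d$ by skipping position $q$.

**(V2)** *If $\sigma$ is invalid, then some test word $v$ has $\hat\sigma_j\notin v[p+j]$ and $Z\notin v[p+T]$ for $p\in\{0,d\}$ and all $1\le j\le T$.*

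Take $d=W$, and take $q\le T$ with $(\gamma,\gamma')=(\sigma_{q-W},\sigma_q)\notin V$.

### C.1 Path and simple queries

Let $L^-$ consist of the words $N_\sigma$, for $\sigma\in H$. The word $N_\sigma$ has all atoms everywhere, except that it lacks $S$ at 1, $B$ at 2, $\hat\sigma_j$ at $2+j$, and $Z$ at $2+T$. Let $L^+$ consist of:

- the word $w_\infty$ with $\{S\}$ at 1, $\{Z\}$ at $4,7,10,\dots$, and empty labels elsewhere;
- for each $t\ge1$, the word $w_t$ obtained from $w_\infty$ by inserting the label $\{(\delta,t)\mid\delta\in\Gamma\}$ at position $1+t$;
- the words $\emptyset\{B\}v'$, where $v'$ is a test word with $S$ added at 0 and $d$, and $B$ added below $d$.

Both languages are $\omega$-regular. If $\sigma$ is valid, the path query $B\mathsf U(S\land\chi_\sigma)$ holds in all of $L^+$, using (V1), and fails in $N_\sigma$.

Let $\sigma$ be invalid. We show that Duplicator wins on $N_\sigma$ against $w_\infty,w_1,\dots,w_T$ and the word given by (V2). She is safe from position $2+T$ on.

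Call a pebble *quiet* if it is on $w_\infty$ or some $w_t$ and has only labels $\emptyset$ and $\{Z\}$ ahead. If a quiet pebble skips, she wins. Either $\lambda=\emptyset$ and she goes to $3+T$, or $\lambda=\{Z\}$, $\rho=\emptyset$ and she goes to $2+T$. Consequently, she also wins if some quiet pebble would not be on $Z$ when she reaches $2+T$, with both advancing by single steps. Call such a position *good*.

In the first move, if the pebble on $w_\infty$ skips two positions, then $\lambda=\emptyset$ and she wins. Otherwise, if $S\notin\rho$, she goes to 1, which is good. If $S\in\rho$, then $\lambda\subseteq\{B\}$ and she goes to 2.

She now maintains the following invariant for $j=0,\dots,T$. She is at $2+j$. The pebbles on $w_\infty$ and on the $w_t$ with $t>j$ are at $1+j$. The pebble on the test word is at its position $p+j$, for some $p\in\{0,d\}$.

Consider a move with $j<T$. We may assume that the quiet pebble on $w_\infty$ does not skip.

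- If the pebble on $w_{j+1}$ does not skip, then $\rho=\emptyset$ and she goes to $3+j$. That pebble is now quiet, and the position is good or safe.
- If it skips and $\hat\sigma_{j+1}\notin\lambda$, she goes to $4+j$. This answer is legal, and the position is safe or good by the pebble on $w_\infty$.
- If it skips and $\hat\sigma_{j+1}\in\lambda$, then no pebble on a later $w_t$ has skipped. By (V2), the pebble on the test word has not skipped either. She goes to $3+j$, which is legal even for $j+1=T$, again by (V2). The invariant is preserved.

By Lemma 2, no simple query holds in all of $L^+$ and fails in $N_\sigma$. This proves undecidability for both classes.

### C.2 Arbitrary queries

Now let $N_\sigma$ lack exactly the following atoms: $e,f$ at 2; $h^0,h^1$ at 3; $F^0,F^1$ at 4; $\hat\sigma_j$ at $4+j$; and $Z$ at $4+T$. We name the first six generators after their atoms, and put offsets into them by marks, as in A.3. The $\omega$-regular language $L^+$ consists of three kinds of word.

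1. The word whose offsets $0,\dots,4$ lie in $h^0,e,F^1,h^1,f$, respectively, and the four words obtained in the same way from the proper nonempty suffixes of this list.
2. The word with $Z$ everywhere and with offset 1 in $F^1$, $h^1$ and $f$.
3. The words $\emptyset^4v$, for test words $v$, with the following marks added. The offsets below $d$ lie in $F^0$. Offset $d+1$ lies in $F^0$ and $h^0$. Offset 1 lies in $e$, $f$, $h^1$ and $F^1$.

Let $\sigma$ be valid, and let $c$ be the 4-term corresponding to $\chi_\sigma$. Take the term (1) with $u^b=c\circ F^b$. It contains offset 0 of the words of the first two kinds. For the third kind, (V1) gives $0\in c$ or $d\in c$. In the first case $0\in\nu^1\circ f$. In the second case $0\in\nu^0\circ e$, and $1\in f$. So the term contains offset 0 in both cases. By Lemma 5, it defines a query as required.

Let $\sigma$ be invalid, and suppose that some query holds in all of $L^+$ and fails in $N_\sigma$. By Lemma 5, some 0-term contains offset 0 of the six words of the first two kinds and of the word given by (V2).

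Whether an offset belongs to a term depends only on the generators containing it and the later offsets. So the term contains offsets $0,\dots,4$ of the first word. By Lemma 10, it has the form (1), with $u^1\subseteq s\cup F^1$ for some 4-term $s$. In the word of the second kind, $h^0$ is empty, so offset 0 must lie in $\nu^1$ and hence in $s$. Therefore $s\ne F^0$.

In the word given by (V2), offset 0 lies only in the generator $F^0$, and offset $d$ lies in no generator. The first fact gives $0\notin\nu^1$. Since $d+1$ is the only offset in $h^0$, the second gives $0\notin\nu^0$. So the term does not contain offset 0, which is a contradiction. This completes the proof of Theorem 9. ∎
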